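\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\usetikzlibrary{decorations.markings}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\GL}{\mathfrak{gl}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Symf}{\mathrm{Sym}_N}
\newcommand{\Foam}{\mathbf{F}_N^{\varepsilon_6}}
\newcommand{\Kar}{\operatorname{Kar}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}

\tikzset{oriented/.style={postaction={decorate},
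  decoration={markings,mark=at position 0.62 with {\arrow{>}}}}}
\newcommand{\webpic}[1]{\begin{tikzpicture}[scale=0.55,semithick,baseline=-.5ex]
  \foreach \r in {1,...,6}{
    \coordinate (p\r) at ({240-60*\r}:2);
    \coordinate (v\r) at ({240-60*\r}:1);
    \node[scale=0.75] at ({240-60*\r}:2.45) {$p_{\r}$};}
  #1\end{tikzpicture}}
\newcommand{\legs}{\foreach \r in {1,3,5}{\draw[oriented] (p\r)--(v\r);}
  \foreach \r in {2,4,6}{\draw[oriented] (v\r)--(p\r);}}
\newcommand{\HexA}{\webpic{\legs
  \foreach \r/\s in {1/2,3/4,5/6}{\draw[double,oriented] (v\r)--(v\s);}
  \foreach \r/\s in {2/3,4/5,6/1}{\draw[oriented] (v\r)--(v\s);}}}
\newcommand{\HexB}{\webpic{\legs
  \foreach \r/\s in {1/6,3/2,5/4}{\draw[double,oriented] (v\r)--(v\s);}
  \foreach \r/\s in {2/1,4/3,6/5}{\draw[oriented] (v\r)--(v\s);}}}
\newcommand{\MatchA}{\webpic{\foreach \r/\s in {1/2,3/4,5/6}{
  \draw[oriented] (p\r)..controls (v\r) and (v\s)..(p\s);}}}
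\newcommand{\MatchB}{\webpic{\foreach \r/\s in {1/6,3/2,5/4}{
  \draw[oriented] (p\r)..controls (v\r) and (v\s)..(p\s);}}}

\title{A short proof of the hexagon decomposition in the $\GL_N$ foam category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, uniform in $N\ge 4$, that the hexagon web in the $\GL_N$ foam category is the direct sum of $N-3$ shifted crossingless matchings and one indecomposable object categorifying the $6$-valent vertex. All inclusions and projections are explicit. The proof consists of one residue sum, a count of graded ranks, and the inspection of a single coloring.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Background on webs}
Webs are planar graphs that represent intertwiners between representations of quantum groups. Kuperberg \cite{Kup} developed their calculus in rank $2$. In type $A$, closed webs were evaluated by Murakami, Ohtsuki, and Yamada \cite{MOY}, and Cautis, Kamnitzer, and Morrison \cite{CKM} established a complete set of relations.

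From $N=4$ on, there are linear relations among $\GL_N$ webs that have no digon or square face. The smallest of them, one of Morrison's Kekul\'e relations \cite{Mor}, involves the two hexagons and the two matchings in Figure \ref{fig:webs}:
\begin{equation}\label{eq:hexagon}
\W_0-[N-3]\,\W_1=\W_0'-[N-3]\,\W_2 .
\end{equation}
For $N=4$ it plays a part in the rotation-invariant web basis of Gaetz, Pechenik, Pfannerer, Striker, and Swanson \cite{GPPSS}. Grlj, Khovanov, Wu, and Zhang \cite{GKWZ} call the common value of the two sides the \emph{$6$-valent vertex} $\W_6$.

\begin{figure}[htbp]
\[
\begin{array}{cccc}
\HexA & \HexB & \MatchA & \MatchB\\[2pt]
\W_0 & \W_0' & \W_1 & \W_2
\end{array}
\]
\caption{The two hexagons and the two matchings. Single lines have label $1$ and double lines have label $2$.}
\label{fig:webs}
\end{figure}

\subsection{Background on categorification}
The web calculus is categorified by matrix factorizations \cite{KR} and by foams \cite{QR,RW}. We use the foam evaluation of Robert and Wagner \cite{RW}. A web then becomes an object of a graded linear category, and one can ask for its indecomposable summands.

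For the hexagon and $N=4,5$, the answer is the main result of \cite[Theorems 4.8 and 4.21]{GKWZ}. Besides $N-3$ shifted copies of $\W_1$ there is a single summand, which is the image of an explicit foam $\nu\circ\mu$ and categorifies $\W_6$. The proof there checks several foam identities, one pattern of boundary pigments at a time, by tabulating surfaces and summing over Kempe moves. The statement for all $N$ is \cite[Conjecture 4.29]{GKWZ}.

Grlj, Lei, and Wagner \cite[Section 7]{GLW} proved that conjecture as an application of their categorification of all Kekul\'e relations. Their argument builds on new relations in the kernel of the foam evaluation and on a general family of idempotents \cite[Sections 5 and 6]{GLW}. Further foam evaluations then match those idempotents with the foams of \cite{GKWZ}.

\subsection{Summary of the results}
We give a new proof that, for every $N\ge4$,
\[
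\E(\W_0)\;\cong\;\E(\W_1)\{4-N\}\oplus\E(\W_1)\{6-N\}\oplus\dots\oplus\E(\W_1)\{N-4\}\oplus\E(\nu\circ\mu),
\]
that all the summands are indecomposable, and that $\E(\nu\circ\mu)$ is isomorphic to the corresponding summand $\E(\mu\circ\nu)$ of $\E(\W_0')$ (Theorem \ref{thm:decomposition}). We also obtain all the relations among the inclusions and projections (Theorem \ref{thm:relations}). The proof has three steps.
\begin{enumerate}
\item The evaluation of a sphere attached to three sheets splits off the copies of $\W_1$. Let $P$ be the complementary idempotent of $\W_0$.
\item Graded ranks show that $P$ and $\nu\circ\mu$ lie in the same one-dimensional vector space.
\item Color the boundary by $1,2,3,1,2,3$. This does not extend to $\W_1$, and it extends uniquely to $\id_{\W_0}$ and to $\nu\circ\mu$, with equal weights. Hence $P=\nu\circ\mu$.
\end{enumerate}
In particular, we never sum over the colorings of a foam containing $\mu$ or $\nu$, and the idempotency of $\nu\circ\mu$ needs no separate check. Beyond the definitions, the proof uses only the general theorem of Robert and Wagner on ranks of state spaces, applied to closed webs that reduce to circles by removing digons and squares. It uses no result of \cite{GKWZ} or \cite{GLW}, nor Equation \eqref{eq:hexagon}.

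The ingredients have precedents. The foams are those of \cite{GKWZ}, with the dots extended from $N=5$ to all $N$. For $N=4$, that paper derives a linear dependence from $\dim\End^0(\W_0)=2$ \cite[Lemma 4.13]{GKWZ}, and the coloring in step (3) is one of the cases in \cite[Lemma 4.16]{GKWZ}. Splitting off summands with dotted maps and controlling the complement by its graded dimension goes back to Khovanov and Rozansky \cite{KR}; see also Robert \cite{Rob} for indecomposability of $\mathfrak{sl}_3$ webs. Isolating a coloring by interpolation is familiar from deformed link homology \cite{BNM,RoW}. Our contribution is the observation that, if ranks are counted \emph{after} the matchings are split off, only one scalar remains for any $N$, and one coloring determines it.

\section{\texorpdfstring{$\GL_N$}{gl(N)} webs and foams}

This section fixes conventions, which follow \cite{RW,GKWZ}. Throughout, $N\ge4$, $[n]=(q^n-q^{-n})/(q-q^{-1})$, and $\Symf=\Q[X_1,\dots,X_N]^{\mathfrak S_N}$ with $\deg X_i=2$.

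\subsection{\texorpdfstring{$\GL_N$}{gl(N)} webs}
A \emph{web} is an oriented trivalent planar graph with edge labels in $\{1,\dots,N\}$, such that at each vertex two edges labeled $k$ and $l$ merge into, or split from, an edge labeled $k+l$. If $W$ and $W'$ are webs in a disk with the same boundary, $\overline W W'$ denotes the closed web formed by gluing $W'$ to the mirror image of $W$ with reversed orientations.

A closed web $\Gamma$ has an evaluation $\langle\Gamma\rangle\in\Z[q,q^{-1}]$. We need the following standard rules for it \cite{MOY,CKM}.
\begin{itemize}
\item[(W1)] A $1$-circle is removed with factor $[N]$, and a $2$-circle with factor $[N][N-1]/[2]$.
\item[(W2)] A digon with sides $1,1$ on a $2$-edge is removed with factor $[2]$.
\item[(W3)] A digon with sides $1,2$ on a $1$-edge is removed with factor $[N-1]$.
\item[(W4)] A cyclically oriented square with sides $1,2,1,2$ and four legs labeled $1$ equals $U+[N-2]\,I$. Here $U$ is the pair of $1$-arcs running along the $1$-sides, and $I$ is the pair of $1$-arcs running along the $2$-sides.
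\end{itemize}

\subsection{\texorpdfstring{$\GL_N$}{gl(N)} foam evaluation}
A closed \emph{foam} $F\subset\mathbb R^3$ is a union of oriented facets, each with a thickness in $\{1,\dots,N\}$. Facets of thicknesses $k$, $l$, $k+l$ meet along \emph{bindings}, which are oriented as the boundary of the two thinner facets. Bindings meet in fours at singular points modeled on the cone over the $1$-skeleton of a tetrahedron. A $k$-facet may be decorated by a symmetric polynomial in $k$ variables. A \emph{dot} on a $1$-facet is the decoration by its single variable.

A \emph{coloring} $c$ assigns to each $k$-facet a set of $k$ \emph{pigments} from $\{1,\dots,N\}$, so that at each binding the set on the thickest facet is the disjoint union of the other two. The facets containing $i$ form the \emph{monochrome surface} $F_i$. Those containing exactly one of $i,j$ form the \emph{bichrome surface} $F_{ij}$.

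The bindings with $i$ on one thin facet and $j$ on the other form disjoint circles, which we call \emph{$ij$-seams}. For $i<j$, such a circle is \emph{positive} if the left-hand rule orders the facets around it as (thick facet, thin facet with $i$, thin facet with $j$). This can be tested on any one of its bindings. Let $\theta^+_{ij}$ be the number of positive $ij$-seams. Let $d(F,c)$ be the product of the decorations, each evaluated at the variables $X_i$ given by the pigments of its facet. The evaluation of \cite[Section 2]{RW} is $\langle F\rangle=\sum_c\langle F,c\rangle\in\Symf$, where
\begin{equation}\label{eq:evaluation}
\langle F,c\rangle=(-1)^{\sum_i i\chi(F_i)/2+\sum_{i<j}\theta^+_{ij}}\;
\frac{d(F,c)}{\prod_{i<j}(X_i-X_j)^{\chi(F_{ij})/2}} .
\end{equation}

\subsection{\texorpdfstring{$\GL_N$}{gl(N)} foams with boundary}
Let $\varepsilon_6$ consist of six points $p_1,\dots,p_6$ labeled $1$, placed clockwise on the boundary of the disk $\mathbb D^2$. The odd points are incoming and the even points are outgoing.

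The objects of the category $\Foam$ are the webs with boundary $\varepsilon_6$. A foam from $W$ to $W'$ lies in the cylinder $\mathbb D^2\times[0,1]$, with $W$ at the bottom, $W'$ at the top, and the segments $p_r\times[0,1]$ on the side. Its facets induce the given orientation on $W'$ and the opposite one on $W$. A \emph{closure} is a way of completing such foams to closed ones by a fixed foam outside the cylinder. Morphisms are $\Symf$-linear combinations of foams, modulo those combinations that evaluate to zero under every closure.

The category is graded. The degree of a foam can be computed from any coloring $c$ as
\begin{equation}\label{eq:degree}
\deg F=3N-3-\sum_{i<j}\chi(F_{ij})+\deg d(F,c).
\end{equation}
Thus a dot has degree $2$, and the birth or death of a $1$-circle has degree $1-N$. Zipping two parallel $1$-edges into a $2$-edge, or unzipping them, has degree $1$.

The \emph{state space} $\F(\Gamma)$ of a closed web is defined in the same way, using foams from the empty web to $\Gamma$ and omitting the term $3N-3$ from the degree.

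\begin{proposition}[{\cite[Theorem 3.30]{RW}}]\label{prop:rank}
The graded $\Symf$-module $\F(\Gamma)$ is free of graded rank $\langle\Gamma\rangle$.
\end{proposition}

Bending the boundary of the cylinder onto its top identifies $\Hom(W,W')$ with $\F(\overline WW')$, up to the shift in \eqref{eq:degree}. Hence $\Hom(W,W')$ is free of graded rank
\begin{equation}\label{eq:rank}
\operatorname{rk}_q\Hom(W,W')=q^{3N-3}\langle\overline WW'\rangle .
\end{equation}

\subsection{Indecomposable objects in \texorpdfstring{$\Kar(\Foam)$}{the Karoubi envelope}}
A degree-zero idempotent $P\in\End^0(W)$ defines an object $\E(P)$ of the graded Karoubi envelope $\Kar(\Foam)$, and we write $\E(W)$ for $\E(\id_W)$. The morphisms $\E(P)\{i\}\to\E(P')\{j\}$ are the morphisms $f$ of degree $i-j$ with $f=P'\circ f\circ P$. If $P\circ\End^0(W)\circ P$ is one-dimensional over $\Q$, then its only idempotents are $0$ and $P$, so $\E(P)$ is indecomposable.

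\section{Properties of the hexagon webs}

We now collect what is needed about the webs themselves: one coloring and a few evaluations.

\begin{notation}
In both hexagons of Figure \ref{fig:webs}, let $v_r$ be the vertex joined to $p_r$. The hexagon of $\W_0$ is oriented clockwise, with $2$-sides $v_1v_2$, $v_3v_4$, $v_5v_6$. The matching $\W_1$ has arcs $p_1p_2$, $p_3p_4$, $p_5p_6$. Reflection in the line $p_1p_4$ preserves $\varepsilon_6$ and takes $\W_0,\W_1$ to $\W_0',\W_2$. From now on, \emph{mirror image} refers to this reflection.
\end{notation}

\subsection{The rainbow coloring}
Colorings of webs are defined as for foams. Call a coloring of a web or foam \emph{rainbow} if the pigments at $p_1,\dots,p_6$ are $1,2,3,1,2,3$, in this order.

\begin{lemma}\label{lem:rainbow-web}
A crossingless matching has no rainbow coloring. Each hexagon has exactly one, namely
\[
\begin{array}{c|cccccc}
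 & v_1v_2 & v_2v_3 & v_3v_4 & v_4v_5 & v_5v_6 & v_6v_1\\ \hline
\W_0  & \{1,2\} & \{1\} & \{1,3\} & \{3\} & \{2,3\} & \{2\}\\
\W_0' & \{3\} & \{2,3\} & \{2\} & \{1,2\} & \{1\} & \{1,3\}
\end{array}
\]
\end{lemma}

\begin{proof}
Adjacent boundary points have different pigments, and a crossingless matching joins some adjacent pair. In a hexagon, each $2$-side must carry the pigments of its two legs. This forces the table, which is a valid coloring.
\end{proof}

\subsection{Pairings of webs}

\begin{proposition}\label{prop:pairings}
We have
\begin{align}
q^{3N-3}\,\langle\overline{\W_0'}\W_1\rangle&\in q^{N-2}\,\Z[q],\label{eq:gap}\\
q^{3N-3}\bigl(\langle\overline{\W_0}\W_0\rangle-[N-3]\,\langle\overline{\W_0}\W_1\rangle\bigr)&\in 1+q\,\Z[q],\label{eq:line}
\end{align}
and likewise for the mirror images.
\end{proposition}

\begin{proof}
The lowest term of $[n]$ is $q^{1-n}$. The web $\overline{\W_0'}\W_1$ is a $2$-circle with three digons of type (W2). Its value is $[2]^2[N][N-1]$, with lowest term $q^{1-2N}$. This gives \eqref{eq:gap}.

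Put $A=[N-2]$ and $B=[N]$. The web $\overline{\W_0}\W_1$ is a $1$-circle with three digons of type (W3), so its value is $[N-1]^3B$. Since $[N-3][N-1]=A^2-1$ and $[N-1]^2=AB+1$,
\[
[N-3]\,\langle\overline{\W_0}\W_1\rangle=(A^2-1)(AB+1)B .
\]
The web $\overline{\W_0}\W_0$ is a hexagonal prism, in which three disjoint square faces are of type (W4). Replacing all three by $I$ leaves two circles. Replacing $m\ge1$ of them by $U$ and the others by $I$ leaves $m$ circles. Therefore
\[
\langle\overline{\W_0}\W_0\rangle=A^3B^2+3A^2B+3AB^2+B^3 .
\]
The difference of the two displays is $B^3+4AB^2+2A^2B+B$. Its lowest term is that of $B^3$, namely $q^{3-3N}$. This gives \eqref{eq:line}. The rules (W1)--(W4) are invariant under reflection.
\end{proof}

\section{Categorifying the \texorpdfstring{$6$}{6}-valent vertex for all \texorpdfstring{$N$}{N}}

\subsection{\texorpdfstring{$\GL_N$}{gl(N)} foams between hexagons and matchings}
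We use the six foams introduced in \cite{GKWZ}:
\[
\W_1\;\underset{\beta}{\overset{\alpha}{\leftrightarrows}}\;
\W_0\;\underset{\nu}{\overset{\mu}{\rightleftarrows}}\;
\W_0'\;\underset{\xi}{\overset{\eta}{\rightleftarrows}}\;\W_2 .
\]
The foam $\beta$ creates a clockwise $1$-circle in the middle of $\W_1$ and zips it to each of the three arcs. The foam $\alpha$ is the same movie played backwards. With $D$ the filled hexagon, taken as a $3$-facet,
\[
\mu=\bigl(\W_0\times[0,\tfrac12]\bigr)\cup\bigl(D\times\{\tfrac12\}\bigr)\cup\bigl(\W_0'\times[\tfrac12,1]\bigr).
\]
The foams $\xi,\eta,\nu$ are the mirror images of $\beta,\alpha,\mu$.

In the rainbow coloring, $\mu$ and $\nu$ have the same surfaces and seams as an identity foam, in the following sense.

\begin{lemma}\label{lem:rainbow-foam}
Let $F$ be one of $\id_{\W_0}$, $\id_{\W_0'}$, $\mu$, $\nu$, or a composite of these. Then $F$ has exactly one rainbow coloring, and it has the following properties.
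\begin{enumerate}
\item[(a)] $F_i$ is a disk for $i\le3$ and is empty for $i>3$. In particular, for $j>3$ we have $F_{ij}=F_i$ and there are no $ij$-seams.
\item[(b)] For $i<j\le3$, the surface $F_{ij}$ is the product of $[0,1]$ with two disjoint arcs that do not depend on $F$. The $ij$-seams consist of one path in each of these two strips, running from bottom to top.
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma \ref{lem:rainbow-web} determines the pigments on the vertical facets. The two rows of its table are complementary in $\{1,2,3\}$, so the coloring extends uniquely, with $\{1,2,3\}$ on each copy of $D$. Rotation by $2\pi/3$ permutes these three pigments cyclically, so it suffices to consider $F_1$ and $F_{12}$.

Pigment $1$ follows the path $p_1v_1v_2v_3v_4p_4$ in $\W_0$ and the path $p_1v_1v_6v_5v_4p_4$ in $\W_0'$. Each copy of $D$ sweeps one path across to the other. Thus $F_1$ is a disk.

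In both hexagons, the edges containing exactly one of $1,2$ form the arcs $p_2v_2v_3v_4p_4$ and $p_1v_1v_6v_5p_5$, and $D$ is not part of $F_{12}$. The two $12$-seams run vertically through $v_2,v_1$ in $\W_0$ and through $v_4,v_5$ in $\W_0'$. At each copy of $D$ they pass along $v_2v_3v_4$ and $v_1v_6v_5$. This proves (b).
\end{proof}

\begin{lemma}\label{lem:degrees}
The foams $\mu,\nu$ have degree $0$, and $\alpha,\beta,\eta,\xi$ have degree $4-N$.
\end{lemma}

\begin{proof}
For $\mu$ and $\nu$, Lemma \ref{lem:rainbow-foam} gives $\sum_{i<j}\chi(F_{ij})=3(N-3)+3\cdot2=3N-3$. Each of the other foams consists of one birth or death and three zips or unzips.
\end{proof}

\begin{notation}
Let $x$ denote the identity foam of $\W_0$ with a dot over the side $v_2v_3$, and also its mirror image. Let $y_1,y_2,y_3$ be the operations of adding a dot to the facets at $p_1,p_3,p_5$. They commute with composition, since a dot can slide along $p_r\times[0,1]$. Define $H_r,E_r\in\Symf[y_1,y_2,y_3]$, homogeneous of degree $2r$, by the mutually inverse series
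\[
\sum_{r\ge0}H_ru^r=\frac{\prod_{s=1}^3(1-y_su)}{\prod_{j=1}^N(1-X_ju)},
\qquad
\sum_{r\ge0}E_ru^r=\frac{\prod_{j=1}^N(1-X_ju)}{\prod_{s=1}^3(1-y_su)},
\]
and set $H_r=0$ for $r<0$.
\end{notation}

The next lemma contains the only sum over colorings that we have to compute.

\begin{lemma}\label{lem:sphere}
For $k\ge0$,
\[
\alpha\circ x^k\circ\beta=-H_{k+4-N}\,\id_{\W_1},
\qquad
\eta\circ x^k\circ\xi=H_{k+4-N}\,\id_{\W_2}.
\]
\end{lemma}

\begin{proof}
The foam $\alpha\circ x^k\circ\beta$ consists of the three sheets of $\id_{\W_1}$ and a sphere with $k$ dots, which shares one disk of thickness $2$ with each sheet. Fix a closure, and let $G$ and $G'$ be the closed foams obtained from $\id_{\W_1}$ and $\alpha\circ x^k\circ\beta$. A coloring of $G'$ is a coloring $c$ of $G$ together with a pigment $a$ for the sphere. The only constraint is that $a$ differs from the pigments $c_1,c_2,c_3$ of the sheets, which need not be distinct.

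Let $m_j$ be the number of indices $s$ with $c_s=j$. Passing from $(G,c)$ to $(G',(c,a))$ changes the data in \eqref{eq:evaluation} only as follows.
\begin{itemize}
\item The decorations gain a factor $X_a^k$, and $G_a$ gains a sphere.
\item For $j\ne a$, the surface $G_{aj}$ gains a sphere, joined to it by $m_j$ necks. Its Euler characteristic increases by $2-2m_j$.
\item The boundary of the $s$-th shared disk is a new seam for the pigments $a,c_s$. At a merge vertex of $\W_0$ the binding points downward, so the left-hand rule gives the order (disk, sheet, sphere). The seam is therefore positive exactly when $c_s<a$.
\end{itemize}
Write $\Delta_{aj}=X_{\min(a,j)}-X_{\max(a,j)}$. The sign of the $s$-th seam turns the factor $\Delta_{ac_s}$ from the $s$-th neck into $X_a-X_{c_s}$. Moreover, $(-1)^a\prod_{j\ne a}\Delta_{aj}=-\prod_{j\ne a}(X_a-X_j)$. Hence
\[
\langle G',(c,a)\rangle=-\,\frac{X_a^k\prod_{s}(X_a-X_{c_s})}{\prod_{j\ne a}(X_a-X_j)}\,\langle G,c\rangle .
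\]
The right side vanishes for the excluded values of $a$, so we may sum over all $a$. The fraction is the residue at $t=X_a$ of
\[
\frac{t^k\prod_s(t-X_{c_s})}{\prod_j(t-X_j)}=\sum_{r\ge0}H_r\big|_{y_s=X_{c_s}}\;t^{k+3-N-r},
\]
where the right side is the expansion at infinity. The residues add up to the coefficient of $t^{-1}$, for which $r=k+4-N$. Summing over $c$ proves the first formula. In the mirror image the three new seams have the opposite signs and nothing else changes, which proves the second.
\end{proof}

\subsection{Decomposition of the hexagon web}

\begin{definition}\label{def:maps}
For $1\le i\le N-3$, set
\begin{align*}
\alpha_i&=-\sum_{r=0}^{i-1}E_r\,\alpha\circ x^{i-1-r}, &\beta_i&=x^{N-3-i}\circ\beta,\\
\eta_i&=\sum_{r=0}^{i-1}E_r\,\eta\circ x^{i-1-r}, &\xi_i&=x^{N-3-i}\circ\xi .
\end{align*}
By Lemma \ref{lem:degrees}, $\beta_i$ and $\xi_i$ have degree $N-2-2i$, while $\alpha_i$ and $\eta_i$ have degree $2i+2-N$.
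\end{definition}

\begin{remark}
We have $E_0=1$ and $E_1=y_1+y_2+y_3-(X_1+\dots+X_N)$. So for $N=4,5$ these are the morphisms of \cite[Theorems 4.6 and 4.19]{GKWZ}, except for the overall minus sign in $\alpha_i$, which does not appear there. Lemma \ref{lem:sphere} shows that one of the two mirror families needs such a sign. With the opposite convention for positive seams, it moves from $\alpha_i$ to $\eta_i$. It has no effect on the statement of Theorem \ref{thm:decomposition}.
\end{remark}

\begin{thm}\label{thm:relations}
For $N\ge4$ and $1\le i,j\le N-3$, the following identities hold in $\Foam$:
\begin{align}
\alpha_i\circ\beta_j&=\delta_{ij}\,\id_{\W_1}, & \eta_i\circ\xi_j&=\delta_{ij}\,\id_{\W_2},\label{eq:dual}\\
\alpha_i\circ\nu&=0, & \eta_i\circ\mu&=0,\label{eq:orth}\\
\sum_{l=1}^{N-3}\beta_l\circ\alpha_l+\nu\circ\mu&=\id_{\W_0}, &
\sum_{l=1}^{N-3}\xi_l\circ\eta_l+\mu\circ\nu&=\id_{\W_0'},\label{eq:complete}\\
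\nu\circ\mu\circ\nu&=\nu, & \mu\circ\nu\circ\mu&=\mu,\label{eq:idem}\\
\mu\circ\beta_i&=0, & \nu\circ\xi_i&=0.\label{eq:orth2}
\end{align}
\end{thm}

\begin{thm}\label{thm:decomposition}
For $N\ge4$, the foams $\nu\circ\mu$ and $\mu\circ\nu$ are idempotents, and $\mu,\nu$ are inverse isomorphisms between $\E(\nu\circ\mu)$ and $\E(\mu\circ\nu)$. In $\Kar(\Foam)$,
\begin{align*}
\E(\W_0)&\cong\E(\nu\circ\mu)\oplus\bigoplus_{i=1}^{N-3}\E(\W_1)\{N-2-2i\},\\
\E(\W_0')&\cong\E(\mu\circ\nu)\oplus\bigoplus_{i=1}^{N-3}\E(\W_2)\{N-2-2i\},
\end{align*}
and every summand is indecomposable. In particular, $\E(\nu\circ\mu)\cong\E(\mu\circ\nu)$ categorifies the $6$-valent vertex $\W_6=\W_0-[N-3]\W_1$.
\end{thm}

Gluing every foam along its side to the identity foam of $\overline W$ turns this into a statement about state spaces.

\begin{corollary}
For a web $W$ with boundary $\varepsilon_6$, let $K_W\subset\F(\overline W\W_0')$ be the image of the map induced by $\mu\circ\nu$. Then
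\[
\F(\overline W\W_0)\cong K_W\oplus\bigoplus_{i=1}^{N-3}\F(\overline W\W_1)\{N-2-2i\}.
\]
\end{corollary}

We prove both theorems through three lemmas.

\begin{lemma}\label{lem:split}
Equations \eqref{eq:dual} and \eqref{eq:orth} hold.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:sphere}, both $\alpha_i\circ\beta_j$ and $\eta_i\circ\xi_j$ equal $\sum_{r=0}^{i-1}E_rH_{i-j-r}$ times the identity. As $i-j\le i-1$, this sum is the coefficient of $u^{i-j}$ in the product of two inverse series, which is $\delta_{ij}$.

The morphism $\alpha_i\circ\nu$ has degree $2i+2-N\le N-4$. By \eqref{eq:rank} and \eqref{eq:gap}, the space $\Hom(\W_0',\W_1)$ is zero in degrees below $N-2$. So $\alpha_i\circ\nu=0$, and $\eta_i\circ\mu=0$ for the same reason.
\end{proof}

It follows from \eqref{eq:dual} that the $\beta_i\circ\alpha_i$ are orthogonal idempotents of degree zero. Let
\[
P=\id_{\W_0}-\sum_{i=1}^{N-3}\beta_i\circ\alpha_i
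\]
be the complementary idempotent.

\begin{lemma}\label{lem:line}
The $\Q$-vector space $P\circ\End^0(\W_0)$ is one-dimensional, and it contains both $P$ and $\nu\circ\mu$.
\end{lemma}

\begin{proof}
By \eqref{eq:dual}, composition with $\beta_i$ is injective and
\[
\End(\W_0)=P\circ\End(\W_0)\;\oplus\;\bigoplus_{i=1}^{N-3}\beta_i\circ\Hom(\W_0,\W_1).
\]
We have $\sum_iq^{\deg\beta_i}=[N-3]$. So by \eqref{eq:rank}, the Hilbert series of $P\circ\End(\W_0)$ is the Hilbert series of $\Symf$ times the left side of \eqref{eq:line}. Both factors lie in $1+q\Z[[q]]$, so the part of degree zero has dimension $1$. It contains $P$. It contains $\nu\circ\mu$ because this foam has degree zero and $P\circ\nu=\nu$ by \eqref{eq:orth}.
\end{proof}

\begin{lemma}\label{lem:scalar}
We have $P=\nu\circ\mu$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:line}, it suffices to find a linear map $\tau$ on $\End(\W_0)$ with $\tau(P)=\tau(\nu\circ\mu)\ne0$.

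Embed $(\overline{\W_0}\W_0)\times\mathbb S^1$ in $\mathbb R^3$ by revolving it about an axis. For a foam $F$ from $\W_0$ to $\W_0$, let $\widehat F$ be the closure obtained by replacing a piece $\W_0\times[0,1]$ of this product with $F$. Put
\[
\tau(F)=\sum_{c\ \text{rainbow on}\ F}\langle\widehat F,c\rangle\in\Q(X_1,\dots,X_N).
\]
To see that $\tau$ is defined on morphisms, note that the polynomial $L_i(t)=\prod_{j\ne i}(t-X_j)/(X_i-X_j)$ satisfies $L_i(X_j)=\delta_{ij}$. So $\tau(F)$ is the sum over \emph{all} colorings of $\widehat F$ after the facets at $p_1,\dots,p_6$ are decorated with $L_1,L_2,L_3,L_1,L_2,L_3$. Expanding in powers of $t$ writes $\tau$ as a fixed $\Q(X_1,\dots,X_N)$-linear combination of evaluations of closures with dots. Hence $\tau$ descends to a $\Symf$-linear map on $\End(\W_0)$.

A foam that factors through $\W_1$ has no rainbow coloring, by Lemma \ref{lem:rainbow-web}. Therefore $\tau(P)=\tau(\id_{\W_0})$.

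By Lemmas \ref{lem:rainbow-web} and \ref{lem:rainbow-foam}, each of $\tau(\id_{\W_0})$ and $\tau(\nu\circ\mu)$ is a single term of the form \eqref{eq:evaluation}. These terms are nonzero, since there are no decorations. The two colored closed foams agree outside the cylinder. Inside it, Lemma \ref{lem:rainbow-foam} shows that their monochrome and bichrome surfaces have the same Euler characteristics, and that their seams are paths joining the same pairs of endpoints. The closed seams therefore correspond to each other. Their signs agree, because each can be read off outside the cylinder. Thus $\tau(\nu\circ\mu)=\tau(\id_{\W_0})\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:relations}]
Lemma \ref{lem:split} gives \eqref{eq:dual} and \eqref{eq:orth}, and Lemma \ref{lem:scalar} is the first identity in \eqref{eq:complete}. The proofs of Lemmas \ref{lem:line} and \ref{lem:scalar} apply word for word with $\W_0',\W_2,\eta_i,\xi_i,\nu,\mu$ in place of $\W_0,\W_1,\alpha_i,\beta_i,\mu,\nu$, which gives the second.

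Precomposing the two identities in \eqref{eq:complete} with $\nu$ and $\mu$ respectively, and using \eqref{eq:orth}, gives \eqref{eq:idem}. Precomposing them with $\beta_i$ and $\xi_i$, and using \eqref{eq:dual}, gives $\nu\circ\mu\circ\beta_i=0$ and $\mu\circ\nu\circ\xi_i=0$. Postcomposing these with $\mu$ and $\nu$, and using \eqref{eq:idem}, gives \eqref{eq:orth2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:decomposition}]
The first sentence follows from \eqref{eq:idem}. By Theorem \ref{thm:relations}, the morphisms $\nu\circ\mu,\beta_1,\dots,\beta_{N-3}$ and $\nu\circ\mu,\alpha_1,\dots,\alpha_{N-3}$ are the inclusions and projections of a direct sum decomposition of $\E(\W_0)$. The shifts are the degrees of the $\beta_i$.

The object $\E(\nu\circ\mu)=\E(P)$ is indecomposable because $P\circ\End^0(\W_0)\circ P=\Q P\ne0$ by Lemma \ref{lem:line}. For any crossingless matching $M$, the graded rank of $\End(M)$ is $q^{3N-3}[N]^3\in1+q\Z[q]$, so $\E(M)$ is indecomposable as well. The same argument applies to $\W_0'$.
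\end{proof}

\section*{Future directions}

The results of \cite{GLW} cover all Kekul\'e relations, and we have reproved only the case of the hexagon with labels $1$ and $2$. Our argument needs two features of that case. The complement of the evident summands has a one-dimensional space of degree-zero maps from the web, and some boundary coloring extends uniquely to the web but not to those summands. It would be interesting to know which other polygon webs have these two features.

\end{document}
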